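\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\title{\bf A classification theorem for the elliptic beta integrals associated with simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\La}{\Lambda}
\newcommand{\bL}{\bar\Lambda}
\newcommand{\bF}{\bar F}
\newcommand{\rep}[1]{\mathbf{#1}}
\begin{document}
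\maketitle

\begin{abstract}
A representation of a compact simple Lie group defines a balanced elliptic hypergeometric integral over the maximal torus, with one parameter for each irreducible summand. We prove that, if the integral has a free parameter and is a finite product of elliptic gamma functions of monomials, then the representation belongs to the list of s-confining gauge theories of Cs\'aki, Schmaltz and Skiba. Consequently the known elliptic beta integrals of types $C_N$ and $G_2$ are the only ones, and there are none of types $F_4$, $E_6$, $E_7$, $E_8$. The proof expands the integral in one base and examines the coefficients as the other base tends to infinity. The resulting obstructions are combined with asymptotic analysis along the singularities.
\end{abstract}
\tableofcontents

\section{Introduction}
This paper addresses the question of which elliptic hypergeometric integrals on an irreducible root system can be evaluated as products of elliptic gamma functions. The results are stated in this section.

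For bases $p,q$ with $0<|p|,|q|<1$ we write
\[
(u;p)_d=\prod_{i=0}^{d-1}(1-p^iu),\qquad
\Gamma(u)=\Gamma(u;p,q)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/u}{1-p^iq^ju},\qquad s=pq,
\]
where $d=\infty$ is allowed. Note that $\Gamma(u)\Gamma(s/u)=1$.

\subsection{Elliptic hypergeometric integrals associated with a representation}
Let $G$ be a compact, simply connected simple Lie group of rank $r$, with maximal torus $T$, root system $R$, Weyl group $W$ and dual Coxeter number $h$. Long roots have square length $2$. Let $V=V_1\oplus\cdots\oplus V_k$ be a sum of nontrivial irreducible complex representations, and let $\Omega_i$ be the multiset of weights of $V_i$. For $|a_i|<1$ we set
\begin{equation}\label{eq:I}
I_{G,V}(a;p,q)=\frac{(p;p)_\infty^r(q;q)_\infty^r}{|W|}\int_T
\frac{\prod_{i=1}^k\prod_{w\in\Omega_i}\Gamma(a_iz^w)}{\prod_{\alpha\in R}\Gamma(z^\alpha)}\,dz .
\end{equation}
All Haar measures have total mass $1$. The Dynkin indices $\mu_i$ and the number $\kappa$ are defined by
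\begin{equation}\label{eq:mu}
\sum_{w\in\Omega_i}(w,\xi)^2=\mu_i\,(\xi,\xi),\qquad \mu=\mu_1+\cdots+\mu_k=2h+2\kappa .
\end{equation}
We call $V$ {\em admissible} if $\kappa$ is a positive integer and $\sum_i\sum_{w\in\Omega_i}(w,\xi)^3=0$ for all $\xi$. The cubic condition is automatic unless $G=\SU(N)$, $N\ge3$. We impose the {\em balancing condition}
\begin{equation}\label{eq:bal}
a_1^{\mu_1}\cdots a_k^{\mu_k}=(pq)^\kappa .
\end{equation}
The cubic condition and \eqref{eq:bal} are the usual ellipticity conditions, and $\kappa>0$ means precisely that \eqref{eq:bal} is compatible with $|a_i|<1$. The integral has $k-1$ free parameters. It is the superconformal index of the gauge theory with group $G$, matter $V$ and no superpotential \cite{DO,SV1}.

We denote by $F$ the defining representation of $\SU(N)$ or $\Sp(2N)$, by $\La^j$ and $S^j$ its exterior and symmetric powers, and by $\La^j_0$ the primitive part of $\La^j$ for $\Sp(2N)$. A bar denotes the dual. For $\Spin(N)$ we write $v$ for the vector representation, and $\Delta$ for a {\em spinor}, that is, the spin representation or either half-spin representation. Boldface numbers are dimensions.

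\subsection{Elliptic beta integrals}
For $G=\Sp(2N)$ and $V=\La_0^2+(2\kappa+4)F$, the integral \eqref{eq:I} is, up to an explicit factor, a value of the $BC_N$ bilinear form studied by Ito and Noumi \cite{IN1}. They showed that this form satisfies a $q$-difference system of rank $\binom{N+\kappa-1}{N}$, and that its determinant is a product of elliptic gamma functions. When $\kappa=1$ the integral itself is such a product, namely the elliptic Selberg integral. We ask for which pairs $(G,V)$ this can happen.

Since we look for necessary conditions, we may assume $0<p,q<1$. Put $a_i=e^{\tau_i}$, and fix a branch
\begin{equation}\label{eq:branch}
\mu_1\tau_1+\cdots+\mu_k\tau_k=\kappa\log s+\sqrt{-1}\,\vartheta\qquad(\vartheta\in2\pi\bZ)
\end{equation}
of \eqref{eq:bal}. A {\em monomial} is a function $c\,e^{m_1\tau_1+\cdots+m_k\tau_k}$ with constants $c\in\bC^*$ and $m_i\in\bQ$. Rational powers of $pq$ are monomials. We call $I_{G,V}$ an {\em elliptic beta integral} if on at least one branch
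\begin{equation}\label{eq:prod}
I_{G,V}(a;p,q)=u_0\,\big((p;p)_\infty(q;q)_\infty\big)^{n_0}\prod_{j\ge1}\Gamma(u_j)^{n_j}
\end{equation}
for finitely many monomials $u_j$ and integers $n_j$. This class of products also contains $\Gamma(u;p^d,q^d)$ for every monomial $u$ and positive integer $d$.

\subsection{The classification}
\begin{thm}\label{thm:main}
Let $V$ be admissible with $k\ge2$. If $I_{G,V}$ is an elliptic beta integral, then $\kappa=1$ and, up to an automorphism of $G$, the pair $(G,V)$ appears in Table \ref{tab:1}.
\end{thm}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
G&V\\ \hline
\Sp(2N),\ N\ge1&(2N+4)F\\
\Sp(2N),\ N\ge2&\La^2_0+6F\\
\SU(N),\ N\ge3&(N+1)(F+\bF)\\
\SU(N),\ N\ge4&\La^2+4F+N\bF,\qquad \La^2+\bL^2+3(F+\bF)\\
G_2&5\times\rep7\\ \hline
\SU(5)&3\La^2+3\bF,\qquad 2\La^2+2F+4\bF\\
\SU(6)&2\La^2+F+5\bF,\qquad \La^3+4(F+\bF)\\
\SU(7)&2\La^2+6\bF\\
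\Spin(N),\ 7\le N\le14&fv+(\text{spinors of total index }2N-2-2f),\quad f\le N-4
\end{array}
\]
\caption{For $\Spin(8)$, each $8$-dimensional representation occurs at most four times.}\label{tab:1}
\end{table}

The integrals in the upper part of the table are known to be of the form \eqref{eq:prod}. See Spiridonov \cite{S1,S2}, van Diejen and Spiridonov \cite{vDS} and Rains \cite{Ra} for the infinite series, and Ito and Noumi \cite{IN2} for $G_2$. This gives a complete answer for all but eleven groups.

\begin{cor}\label{cor:iff}
Suppose that $G$ is not one of $\SU(5),\SU(6),\SU(7),\Spin(7),\ldots,\Spin(14)$, and let $V$ be admissible with $k\ge 2$. Then $I_{G,V}$ is an elliptic beta integral if and only if $(G,V)$ is in Table \ref{tab:1} up to automorphism. In particular, the two integrals of van Diejen and Spiridonov are the only ones for $\Sp(2N)$, the integral of Ito and Noumi is the only one for $G_2$, and there is none for $F_4$, $E_6$, $E_7$, $E_8$ or $\Spin(N)$ with $N\ge15$.
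\end{cor}

Ito \cite{I1,I2} classified $q$-integrals with product formulas whose integrands are built from roots, and found a new one of type $F_4$. Spiridonov \cite{S3} asked whether all of them lift to the elliptic level. For lifts of the form \eqref{eq:I}, \eqref{eq:bal} the answer is the following.

\begin{cor}\label{cor:roots}
In \eqref{eq:I} and \eqref{eq:mu}, let each $\Omega_i$ be a $W$-orbit in $R$, or in the root system $BC_N\supset C_N$ when $G=\Sp(2N)$. Suppose that $\kappa$ is a positive integer. Then the only elliptic beta integrals that arise are the $BC_N$ integrals of types {\rm I} and {\rm II} and the $G_2$ integral with five parameters.
\end{cor}

The first step toward Theorem \ref{thm:main} is uniform in $G$ and $V$, and also applies when $k=1$.

\begin{thm}\label{thm:div}
Let $V$ be admissible. If $I_{G,V}$ is an elliptic beta integral, then no $V_i$ is the adjoint representation, and $\kappa$ divides each of $\mu_1,\ldots,\mu_k$.
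\end{thm}

\begin{rem}
Table \ref{tab:1} is the list of s-confining theories of Cs\'aki, Schmaltz and Skiba \cite{CSS}. They derived it by physical arguments, assuming a smooth infrared description with a nonzero superpotential. Their two criteria, holomorphy of the superpotential and stability under the Higgs mechanism, are the physical counterparts of Theorem \ref{thm:div} and Proposition \ref{prop:red}, and we follow the outline of their classification. Spiridonov and Vartanov \cite{SV1,SV2} turned the entries of the table into conjectural product formulas. Theorem \ref{thm:main} says that their list is exhaustive.

The earlier negative results on the integrals that we know of concern particular examples. Vartanov \cite{Va} compared series expansions with the proposed products for $(\SU(2),S^3)$ and for $\SO(N)$ with a traceless symmetric tensor. Theorem \ref{thm:div} excludes every product \eqref{eq:prod} in the first case, and for all odd $N$ in the second. Nakayama and Okazaki \cite{NO} located zeros numerically for $(\SU(2),8F)$ and $(\SU(2),10F)$ as an obstruction to product formulas.
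\end{rem}

\begin{rem}
Theorem \ref{thm:main} is a necessary condition. We do not prove the formulas of \cite{SV1,SV2} for the lower part of the table; four of the unitary ones are derived by deconfinement in \cite{BB}. The theorem does not concern subfamilies defined by further relations among the $a_i$. Nor does it concern the case $\kappa\le0$, where $T$ must be replaced by another cycle and where further evaluations exist \cite[Section 2]{SV2}.
\end{rem}

\subsection{Plan of this paper}
In Section \ref{sec:2} we expand the integral in powers of $s$ with $p$ fixed. By the Macdonald identity the coefficients are rational in $p$, and for a product of gamma functions they must vanish at $p=\infty$. This gives two necessary conditions (Proposition \ref{prop:test}). In Section \ref{sec:3} we show that the conditions also apply to the generic stabilizers of subrepresentations. Theorem \ref{thm:div} is proved in Section \ref{sec:4}. Section \ref{sec:5} lists the pairs that it allows, and Section \ref{sec:6} excludes those outside Table \ref{tab:1}. The last section proves Corollary \ref{cor:roots}.

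\section{\boldmath Expansion of the integrals at $q=0$}\label{sec:2}
We need a slightly more general setting. A {\em datum} consists of a compact connected semisimple group $G$ with $\ell\ge1$ simple factors, finite $W$-invariant multisets $\Omega_1,\ldots,\Omega_k$ of weights, and positive integers $\mu_1,\ldots,\mu_k,\kappa$ such that
\[
n=(\mu_1+\cdots+\mu_k)/\kappa>2 .
\]
The relation \eqref{eq:mu} is not required. An admissible pair gives a datum with $n=2+2h/\kappa$. We define $I$ by \eqref{eq:I} and put $\chi_i=\sum_{w\in\Omega_i}z^w$. For rational functions of $p$, we write $f\equiv g$ if $f-g\to0$ as $p\to\infty$.

\subsection{The Macdonald identity}
Let $\g$ be the complexified Lie algebra of $G$, and set
\[
D_p(g)=\prod_{j\ge1}\det(1-p^j\mathrm{Ad}\,g),\qquad \la f\ra=\int_Gf(g)D_p(g)\,dg .
\]
By Weyl's integration formula,
\begin{equation}\label{eq:Weyl}
I=\Big\la D_q\prod_{i=1}^k\prod_{w\in\Omega_i}\Gamma(a_iz^w)\Big\ra .
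\end{equation}
Let $\chi_\lambda$ be the character of the irreducible representation $V(\lambda)$ with highest weight $\lambda$. For simple $G$, the Macdonald identity \cite{M1} in Kostant's form \cite[Theorems 0.2 and 0.4]{Ko} reads
\begin{equation}\label{eq:Mac}
\la\chi_\lambda\ra=\ep_\lambda\,p^{c(\lambda)},\qquad c(\lambda)=\frac{(\lambda,\lambda+2\rho)}{2h},\qquad
\ep_\lambda=\chi_\lambda(g_0)\in\{0,\pm1\}.
\end{equation}
Here $\rho$ is half the sum of the positive roots and $g_0\in G$ is independent of $\lambda$. One has $\ep_\lambda\ne0$ exactly when $\lambda+\rho\in W\rho+hM$, where $M$ is the lattice spanned by the long roots; in that case $c(\lambda)$ is an integer. For semisimple $G$, the number $\ep_\lambda$ is multiplicative and $c(\lambda)$ is additive over the simple factors. In particular $\la1\ra=1$ and $\la\chi_\g\ra=-\ell p$. The terms of low degree can be read from
\begin{equation}\label{eq:Dp}
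D_p=1-p\,\chi_\g+p^2(\chi_{\La^2\g}-\chi_\g)+O(p^3).
\end{equation}

We define $J_m$, for $m\in\bZ_{\ge0}^k$, by
\begin{equation}\label{eq:J}
\Big\la\prod_{i=1}^k\prod_{w\in\Omega_i}\frac1{(a_iz^w;p)_\infty}\Big\ra=\sum_mJ_m\,a^m,
\qquad\text{where}\quad \frac1{(u;p)_\infty}=\sum_{d\ge0}\frac{u^d}{(p;p)_d},
\end{equation}
and write $|m|=m_1+\cdots+m_k$. By \eqref{eq:Mac} each $J_m$ is a rational function of $p$, and $J_0=1$. Since $(p;p)_d$ has degree $d(d+1)/2\ge d$, the coefficient of any $a^mz^\nu$ inside the bracket in \eqref{eq:J} is $O(p^{-|m|})$ as $p\to\infty$.

\subsection{Products of elliptic gamma functions}
A function of small $p,q>0$ is called {\em regular} if, for some $D$, it is a convergent power series in $p^{1/D},q^{1/D}$ with nonzero constant term. A {\em numerical product} is a finite product
\[
\Pi=C\,s^{e_0}\big((p;p)_\infty(q;q)_\infty\big)^{n_0}\prod_{j\ge1}\Gamma(c_js^{e_j})^{n_j}
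\]
with $C,c_j\in\bC^*$, $e_j\in\bQ$, $n_j\in\bZ$, and $(c_j,e_j)\notin\{1\}\times\bZ$ for $j\ge1$. Using $\Gamma(u)\Gamma(s/u)=1$ we can make it {\em reduced}: for $j\ge1$ the pairs $(c_j,e_j)$ are distinct, $e_j\le\frac12$ and $n_j\ne0$.

\begin{lem}\label{lem:prod}
Let $\Pi$ be a reduced numerical product which is regular.
\begin{itemize}
\item[\rm(1)] We have $e_0=0$, and $e_j\ge0$ for all $j$.
\item[\rm(2)] If $\Pi|_{q=0}=1$, then $\log\Pi=\sum_{e>0}f_e(p)s^e$ for fixed small $p$ and $s\to0$, where the $f_e$ are rational functions with $f_e\equiv0$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Choose $D$ so that all $De_j$ are integers. Fix a small $p$ with $\log p$ outside the $\bQ$-span of the $\log|c_j|$, and put $q=s/p$. Then $\Pi$ is meromorphic in $s^{1/D}$ on a punctured disc. By regularity it has neither zeros nor poles near the center.

The poles and zeros of $\Gamma(cs^e)$ are given respectively by
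\[
c\,s^{e+d}p^{b-d}=1,\qquad c^{-1}s^{1-e+d}p^{b-d}=1\qquad(b,d\in\bZ_{\ge0}).
\]
For $e\le\frac12$, only the poles with $e+d<0$ lie in a small punctured disc. Suppose that $e_1=\min_{j\ge1}e_j$ is negative. For a large prime $b$, take a solution of $c_1s^{e_1}p^b=1$; it is close to the center. Suppose that it also satisfies $c_js^{e_j+d'}p^{b'-d'}=1$ with $e_j+d'<0$. Taking absolute values and using the choice of $p$, we get
\[
b\cdot D|e_j+d'|=(b'-d')\cdot D|e_1| .
\]
Thus $D|e_1|$ divides $D|e_j+d'|$. As $|e_j+d'|\le|e_1|$, this forces $e_j=e_1$, $d'=0$ and $b'=b$. Then $c_j=c_1$, so $j=1$. The chosen point is therefore a zero or a pole of $\Pi$, a contradiction. Hence $e_j\ge0$ for $j\ge1$, and regularity gives $e_0=0$.

(2) Put $\phi(y)=(1-y)^{n_0}\prod_{j\ge1,\,e_j=0}(1-c_jy)^{-n_j}$. The hypothesis says that $\prod_{i\ge1}\phi(p^i)$ is constant. Looking at the lowest term of $\phi-1$, we find $\phi=1$. So $n_0=0$, $e_j>0$ for all $j\ge1$, and $C=1$. The assertion now follows by expanding
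\[
\log\Gamma(u)=\sum_{d\ge1}\frac{u^d-(s/u)^d}{d\,(1-p^d)(1-s^dp^{-d})}
\]
in powers of $s$, with $u=c_js^{e_j}$.
\end{proof}

\subsection{Two necessary conditions}
We say that a datum has {\em property} (P) if there is a real $\vartheta$ such that, for every $\beta\in\bC^k$ with $\sum_i\mu_i\beta_i=\sqrt{-1}\,\vartheta$, the integral $I$ at $a_i=e^{\beta_i}s^{1/n}$ is a numerical product for small $p,q$. Deleting zero weights from $\Omega_i$ changes $I$ by a power of $\Gamma(a_i)$, so it does not affect (P).

\begin{prop}\label{prop:test}
Suppose that a datum has property {\rm(P)}. Then each $\la\chi_i\ra$ is independent of $p$, and
\begin{gather}
J_m\equiv0\qquad(0<|m|<n),\label{eq:T1}\\
\ell-\sum_{i=1}^k\frac{\la\chi_i\bar\chi_i\ra}{(1-p)^2}+\gamma J_{m_*}\equiv0,\qquad m_*=\frac1\kappa(\mu_1,\ldots,\mu_k).\label{eq:T2}
\end{gather}
Here $\gamma$ is a constant with $|\gamma|=1$, and we set $J_{m_*}=0$ if $m_*\notin\bZ^k$.
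\end{prop}

\begin{proof}
Put $u_i=e^{\beta_i}$ and $a_i=u_is^{1/n}$. Fix $p$ and let $s\to0$. Since $n>2$, we have $(s/a_i)^2=o(s)$. Hence, uniformly on $T$,
\[
D_q=1-\frac sp\chi_\g+o(s),\qquad
\prod_{w\in\Omega_i}\Gamma(a_iz^w)=\Big(1-\frac s{a_i}\frac{\bar\chi_i}{1-p}+o(s)\Big)\prod_{w\in\Omega_i}\frac1{(a_iz^w;p)_\infty}.
\]
Write $\log\sum_mJ_ma^m=\sum_mL_ma^m$. From \eqref{eq:Weyl} and $\la\chi_\g\ra=-\ell p$ we obtain
\begin{equation}\label{eq:logI}
\begin{split}
\log I={}&\sum_{0<|m|\le n}L_m\,u^ms^{|m|/n}-s^{1-1/n}\sum_j\frac{\la\bar\chi_j\ra}{u_j(1-p)}\\
&+s\Big(\ell-\sum_{i,j}\frac{u_i}{u_j}\,\frac{\la\chi_i\bar\chi_j\ra-\la\chi_i\ra\la\bar\chi_j\ra}{(1-p)^2}\Big)+o(s).
\end{split}
\end{equation}
The function $I$ is regular and equals $1$ at $q=0$. By Lemma \ref{lem:prod}, the coefficient of each power of $s$ in \eqref{eq:logI} is $\equiv0$, for every $\beta$ on the given hyperplane. On that hyperplane, functions $u^m$ whose exponents are distinct modulo $\bQ m_*$ are linearly independent.

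Since $1/n<1-1/n$, the coefficient of $s^{1/n}$ gives $\la\chi_i\ra/(1-p)\equiv0$. So the polynomial $\la\chi_i\ra=\la\bar\chi_i\ra$ is constant, and the second sum in \eqref{eq:logI} is $\equiv0$. It follows that $L_m\equiv0$ for $0<|m|<n$. Exponentiating, we get \eqref{eq:T1}, and also $J_m\equiv L_m$ for $|m|=n$. Finally, in the coefficient of $s$, the terms independent of $\beta$ are $\ell$, the terms with $i=j$, and the term with $m=m_*$. This gives \eqref{eq:T2} with $\gamma=e^{\sqrt{-1}\vartheta/\kappa}$.
\end{proof}

\begin{rem}
In physics the coefficient of $pq$ in the index is used to count marginal operators and currents \cite{BG}. Condition \eqref{eq:T2} uses instead the whole coefficient of $q$, continued to $p=\infty$. The term $\ell$ comes from the Weyl denominator, and the rest of the proof shows that it can rarely be cancelled.
\end{rem}

\section{Asymptotic behavior along the singularities}\label{sec:3}
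We return to an admissible pair $(G,V)$. Ito and Noumi \cite{IN1,IN2} lower the rank of an integral by pinching the cycle, and Gaiotto, Rastelli and Razamat \cite{GRR} interpret such residues as the Higgs mechanism. We prove a version of this reduction by invariant theory.

\subsection{Reduction to a generic stabilizer}
Let $S\subset\{1,\ldots,k\}$, possibly empty, and put
\[
U=\bigoplus_{i\in S}V_i,\qquad V'=\bigoplus_{i\notin S}V_i,\qquad \mu'=\sum_{i\notin S}\mu_i,\qquad n'=\mu'/\kappa .
\]
Suppose that $n'>2$, and that the generic stabilizer of $G_\bC$ in $U$ is connected, semisimple and nontrivial, with compact form $H\subset G$. The {\em reduced datum} consists of $H$, the weights of $V_i|_H$ for $i\notin S$, and the original integers $\mu_i$ $(i\notin S)$ and $\kappa$. For $S=\emptyset$ it is the original datum.

\begin{prop}\label{prop:red}
If $I_{G,V}$ is an elliptic beta integral, then the reduced datum has property {\rm(P)}.
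\end{prop}

\begin{proof}
Let $\tau_i<0$ be real for $i\in S$, let $\sum_{i\notin S}\mu_i\beta_i=\sqrt{-1}\,\vartheta$, and set
\[
\tau_i=\beta_i-\frac1{\mu'}\sum_{j\in S}\mu_j\tau_j+\frac1{n'}\log s\qquad(i\notin S).
\]
Then \eqref{eq:branch} holds. The integral $I_{G,V}$ is regular, with constant term the Molien--Weyl series
\[
Z=\int_G\prod_{i\in S}\det(1-a_ig\,|\,V_i)^{-1}dg\ge1 .
\]
Each monomial in \eqref{eq:prod} becomes $c_js^{e_j}$, where $e_j$ is a fixed rational number and $c_j$ is a constant times the exponential of a linear form in $(\tau_S,\beta)$. After applying $\Gamma(u)\Gamma(s/u)=1$ and collecting equal factors, the product is reduced for generic $(\tau_S,\beta)$. Lemma \ref{lem:prod} gives $e_0=0$ and $0\le e_j\le\frac12$. Put $\Gamma^*(u)=(1-u)\Gamma(u)$. Dividing by the constant term, we obtain
\begin{equation}\label{eq:norm}
\frac{I_{G,V}}Z=\big((p;p)_\infty(q;q)_\infty\big)^{n_0}\prod_{j\ge1,\,e_j=0}\Gamma^*(c_j)^{n_j}\prod_{e_j>0}\Gamma(c_js^{e_j})^{n_j}
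\end{equation}
as power series in $p^{1/D},q^{1/D}$. The coefficients on both sides are continuous in $(\tau_S,\beta)$, so \eqref{eq:norm} holds without genericity. We set $a_i=t$ for all $i\in S$ and let $t\to1^-$ coefficientwise. Since $\Gamma^*(1)=1/\big((p;p)_\infty(q;q)_\infty\big)$, the right-hand side tends to a numerical product. This finishes the proof if $S=\emptyset$.

It remains to compute the limit of the left-hand side. As $G_\bC$ is semisimple and $H_\bC$ is reductive, the generic orbit in $U$ is closed \cite{Po}. By Luna's slice theorem \cite{Lu}, $U\to U/\!\!/G_\bC$ is generically a fibration with fiber $G_\bC/H_\bC$, and
\begin{equation}\label{eq:slice}
U|_H\simeq\g/\mathfrak h\oplus\bC^{\,d}
\end{equation}
for some $d$, with $H$ acting trivially on $\bC^d$. Hence, for every representation $X$ of $G$, the finitely generated graded $\bC[U]^G$-module $(\bC[U]\otimes X^*)^G$ has rank $\dim X^H$. The ratio of its Hilbert series to that of $\bC[U]^G$ tends to this rank as $t\to1$. In other words,
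\begin{equation}\label{eq:limit}
\lim_{t\to1^-}\frac1Z\int_G\frac{\varphi(g)\,dg}{\det(1-tg\,|\,U)}=\int_H\varphi(g)\,dg
\end{equation}
for every finite linear combination $\varphi$ of characters of $G$.

Remove the factor $\det(1-tg\,|\,U)^{-1}$ from the integrand of $I_{G,V}$ on $G$. In what remains, each coefficient of the expansion in $p^{1/D},q^{1/D}$ is a finite combination of characters multiplied by powers of $t$. So \eqref{eq:limit} applies. At $t=1$ and $g\in H$, by \eqref{eq:slice}, an eigenvalue $x$ of $g$ on $\g/\mathfrak h$ contributes
\[
\Gamma^*(x)\,(px;p)_\infty(qx;q)_\infty=\prod_{i,j\ge1}\frac{1-p^iq^j/x}{1-p^iq^jx}.
\]
These contributions cancel because $\g/\mathfrak h$ is self-dual. The summand $\bC^d$ contributes $\Gamma^*(1)^d$. Therefore $I_{G,V}/Z$ tends to $\Gamma^*(1)^d$ times the integral of the reduced datum at $a_i=e^{\beta_i}s^{1/n'}$.
\end{proof}

\subsection{Two criteria}
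\begin{lem}\label{lem:AB}
The reduced datum does not have property {\rm(P)} in either of the following cases.
\begin{itemize}
\item[\rm(A)] $V'|_H$ contains the adjoint representation of a simple factor of $H$.
\item[\rm(B)] Every nontrivial irreducible summand $V(\lambda)$ of $V'|_H$ is a representation of a single simple factor of $H$, and
$n'<b(\lambda)=\big(2h-2(\lambda,\rho)\big)/(\lambda,\lambda)$, computed in that factor.
\end{itemize}
\end{lem}

\begin{proof}
In case (A), the coefficient of $p$ in some $\la\chi_i\ra$ is negative by \eqref{eq:Dp}. This contradicts Proposition \ref{prop:test}.

In case (B), let $\nu$ be a dominant weight which is a sum of $d$ weights of $V'\oplus\bar V'$, where $1\le d\le n'$. Its component $\nu'$ in a simple factor is a sum of at most $n'$ weights of representations $V(\lambda_j)$ of that factor. Hence
\[
\frac{(\nu',\nu'+2\rho)}{2h}\le\sum_j\frac{n'(\lambda_j,\lambda_j)+2(\lambda_j,\rho)}{2h},
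\]
and each term on the right is less than $1$. Summing over the factors gives $c(\nu)<d$. By \eqref{eq:Mac} and the estimate after \eqref{eq:J}, we get $J_m\equiv0$ for $0<|m|\le n'$, and $\la\chi_i\bar\chi_i\ra/(1-p)^2\equiv0$. Then \eqref{eq:T2} would give $\ell=0$.
\end{proof}

We need the following values, which are invariant under automorphisms:
\begin{equation}\label{eq:b}
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|ccccccc}
&\SU(2),F&\SU(3),F&\SU(4),F&\Sp(4),F&\Spin(7),\Delta&\Spin(8),v&G_2,\rep7\\ \hline
b(\lambda)&6&6&20/3&8&22/3&6&7
\end{array}
\end{equation}

\subsection{Generic stabilizers}\label{sec:stab}
We use the following classical generic stabilizers, written in compact form; see \cite{PV,SK} and \cite[Table 1]{GG}.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{lll|lll|lll}
G&U&H&G&U&H&G&U&H\\ \hline
\SU(3)&F+\bF&\SU(2)&\Sp(2N)&\La_0^2&\SU(2)^N&\Spin(13)&\Delta&\SU(3)^2\\
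\SU(4)&S^2&\SO(4)&\Sp(6)&\La^3_0&\SU(3)&\Spin(14)&\Delta&G_2^2\\
\SU(5)&\La^2+\bL^2&\SU(2)^2&\Spin(N)&v&\Spin(N-1)&G_2&\rep7&\SU(3)\\
\SU(6)&\La^2&\Sp(6)&\Spin(7)&\Delta&G_2&F_4&\rep{26}&\Spin(8)\\
\SU(6)&\La^3&\SU(3)^2&\Spin(8)&\Delta&\Spin(7)&E_6&\rep{27}&F_4\\
\SU(7)&\La^3&G_2&\Spin(12)&\Delta&\SU(6)&E_7&\rep{56}&E_6
\end{array}
\]
The generic stabilizer of $U_1\oplus U_2$ is obtained by letting that of $U_1$ act on $U_2$.

One further case is needed. Two isomorphic spinors of $\Spin(10)$ have generic stabilizer $G_2$, under which $\Delta=2(\rep7+\rep1)$. Indeed, the identity component is $G_2$ by \cite{SK}. The normalizer of $G_2$ is $G_2\times(\Spin(3)\cdot\bZ_4)$, and its second factor acts faithfully on the plane of $G_2$-fixed spinors. The two generic spinors span this plane, so the stabilizer is connected.

\section{Divisibility of the Dynkin indices}\label{sec:4}
Let $G$ be simple, and let $\lambda_1,\ldots,\lambda_r$ be the coordinates of a dominant weight $\lambda$ with respect to the fundamental weights.

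\begin{lem}\label{lem:x}
Let $d_\lambda$ be the number of nonzero $\lambda_i$. Then, as $p\to0$,
\[
\la\chi_\lambda\bar\chi_\lambda\ra=1-d_\lambda p+x_\lambda p^2+O(p^3)
\]
with $x_\lambda\ge0$. If $d_\lambda=2$, then $x_\lambda\ge2$.
\end{lem}

\begin{proof}
Since $\g$ is a summand of $\La^2\g$, formula \eqref{eq:Dp} shows that $x_\lambda$ is a multiplicity. So $x_\lambda\ge0$.

Let $P_\lambda$ be the component of $\chi_\lambda$ orthogonal, for the form $\la f\bar g\ra$, to all $\chi_\nu$ with $\nu<\lambda$ in the dominance order. This is the Macdonald polynomial for the weight $\prod_{\alpha}(z^\alpha;p)_\infty/(tz^\alpha;p)_\infty$ at $t=0$. The norm formula \cite{Ch,M3} specializes to $\la P_\lambda\bar P_\lambda\ra=\prod_i(p;p)_{\lambda_i}$. By \eqref{eq:Dp}, the Gram matrix of the $\chi_\nu$ is $1+O(p)$, and $\la\chi_\lambda\bar\chi_\nu\ra=-m_\nu p+O(p^2)$ for $\nu\ne\lambda$, where $m_\nu$ is the multiplicity of $V(\nu)$ in $\g\otimes V(\lambda)$. Therefore
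\begin{equation}\label{eq:Pyth}
\la\chi_\lambda\bar\chi_\lambda\ra=\prod_{i=1}^r(p;p)_{\lambda_i}+p^2\sum_{\nu<\lambda}m_\nu^2+O(p^3).
\end{equation}
This gives the coefficient of $p$.

Suppose that exactly two coordinates $\lambda_i,\lambda_j$ are nonzero, and that $e$ of them are at least $2$. The product in \eqref{eq:Pyth} contributes $1-e$ to $x_\lambda$. Let $\beta$ be a positive root with $\lambda-\beta$ dominant. By \cite{PRV}, $m_{\lambda-\beta}=1$ if $(\mathrm{ad}\,e_l)^{\lambda_l+1}\g_{-\beta}=0$ for all Chevalley generators $e_l$. This applies to the $e$ simple roots $\alpha_l$ with $\lambda_l\ge2$.

It also applies to the sum $\beta$ of the simple roots on the path from $i$ to $j$ in the Dynkin diagram. In fact $(\beta,\alpha_l^\vee)\le1$ for $l=i,j$ and $(\beta,\alpha_l^\vee)\le0$ otherwise, so $\lambda-\beta$ is dominant. Moreover $-\beta+(\lambda_l+1)\alpha_l$ is neither zero nor a root: its support is disconnected if $l$ is interior to the path, and otherwise it has coefficients of both signs. Hence $x_\lambda\ge(1-e)+(e+1)=2$.
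\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
By Proposition \ref{prop:red} with $S=\emptyset$, we may apply Proposition \ref{prop:test} with $\ell=1$. Since $\la\chi_i\ra$ is constant and $V_i$ is nontrivial, \eqref{eq:Mac} gives $\chi_i(g_0)=0$. In particular $V_i$ is not the adjoint representation.

Suppose that $m_*\notin\bZ^k$. By \eqref{eq:T2}, the polynomial $C(p)=\sum_i\la\chi_i\bar\chi_i\ra$ is monic of degree $2$. We have $C(0)=k$, and \eqref{eq:Mac} gives $C(1)=\sum_i|\chi_i(g_0)|^2=0$. Thus
\[
C(p)=k-(k+1)p+p^2 .
\]
Summing Lemma \ref{lem:x} over the highest weights of $V_1,\ldots,V_k$, we get $\sum d_\lambda=k+1$ and $\sum x_\lambda=1$. The first equality forces $d_\lambda=2$ for one summand. Then $\sum x_\lambda\ge2$, a contradiction.
\end{proof}

\section{List of the candidates}\label{sec:5}
From now on $V$ is admissible, $k\ge2$, no $V_i$ is adjoint, and $\kappa$ divides all $\mu_i$. Since $\mu=2h+2\kappa$, it also divides $2h$.

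\subsection{Representations of small index}
The index $\dim V(\lambda)\cdot(\lambda,\lambda+2\rho)/\dim\g$ increases strictly when a fundamental weight is added to $\lambda$. So the irreducible representations of index at most $3h$ are found by testing the fundamental weights, and then sums of those that pass. Up to duality, and apart from the trivial and the adjoint representation (of index $2h$), they are the following. Indices are in brackets.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|l|l}
G&2h&\text{index}<2h&2h<\text{index}\le3h\\ \hline
\SU(N)&2N&F\,[1],\ \La^2\,[N-2],\ S^2\,[N+2],&\La^3\,[21,28]\ (N=9,10),\\
N\ge3&&\La^3\,[6,10,15]\ (N=6,7,8)&\La^4\,[20]\ (N=8)\\ \hline
\Sp(2N)&2N+2&F\,[1],\ \La_0^2\,[2N-2],\ \La_0^3\,[5]\ (N=3)&\La_0^3\,[14],\ \La_0^4\,[14]\ (N=4)\\ \hline
\Spin(N)&2N-4&v\,[2],&S^2v-\rep1\ [2N+4]\ (N\ge10),\\
N\ge7&&\Delta\,[2^{\lfloor(N-5)/2\rfloor}]\ (N\le14)&\Delta\,[32]\ (N=15,16)\\ \hline
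G_2,\ F_4&8,\ 18&\rep7\,[2],\quad\rep{26}\,[6]&\text{none}\\
E_6,\ E_7,\ E_8&24,\ 36,\ 60&\rep{27}\,[6],\quad\rep{56}\,[12],\quad\text{none}&\text{none}
\end{array}
\]

\begin{lem}
Every $\mu_i$ is smaller than $2h$.
\end{lem}

\begin{proof}
Suppose that $\mu_1\ge2h$. Then $\mu_1>2h$, as $V_1$ is not adjoint. By divisibility $k=2$, $\mu_1=2h+\kappa$ and $\mu_2=\kappa$. Since $V_2$ is not adjoint, $\kappa$ is a proper divisor of $2h$, so $V_1$ is in the last column above. The excess $\kappa=\mu_1-2h$ is $4,3,8$ for $\SU(8),\SU(9),\SU(10)$, it is $4$ for $\Sp(8)$, it is $8$ for $S^2v-\rep1$, and it is $6,4$ for the spinors of $\Spin(15),\Spin(16)$. It is the index of an irreducible representation only for $\SU(10)$, $\Spin(11)$ and $\Spin(12)$. In these cases $\kappa=8$ does not divide $2h=20,18,20$.
\end{proof}

\subsection{Solutions of the index equation}
We identify $\Sp(4)=\Spin(5)$ and $\SU(4)=\Spin(6)$. For $\Spin(8)$ we use triality to make $v$ the most frequent summand.

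\begin{prop}\label{prop:list}
If $(G,V)$ is not in Table \ref{tab:1}, then up to automorphism it is one of the following.
\begin{itemize}
\item[\rm(i)] $G=\Spin(N)$, $N\ge5$, and $V$ is a sum of spinors and at least $N-3$ vectors.
\item[\rm(ii)] $G=\Spin(N)$, $7\le N\le14$, $\kappa=2$, and $V$ is a sum of $f\le N-4$ vectors and spinors of total index $2N-2f$.
\item[\rm(iii)] $(\Spin(10),6\Delta)$ or $(\Spin(14),2\Delta)$, with $\kappa=4$.
\item[\rm(iv)] $G=\SU(N)$, $N\ge4$ even, and $V=S^2+\bar S^2$, with $\kappa=2$.
\item[\rm(v)] A pair $(G,U\oplus V')$ of Table \ref{tab:2}.
\end{itemize}
\end{prop}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{r|l|l|l|c|l|c|c}
&G&U&V'&\kappa&H&n'&\text{argument}\\ \hline
1&\SU(5)&\La^2+\bL^2&\La^2+F+2\bF&1&\SU(2)^2&6&\rm(E)\\
2&\SU(5)&\La^2+\bL^2&\La^2+\bL^2&1&\SU(2)^2&6&\rm(C)\\
3&\SU(6)&\La^2+\bL^2&\La^2+2\bF&1&\SU(2)^3&6&\rm(D)\\
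4&\SU(6)&\La^2+\bL^2&\La^2+\bL^2&2&\SU(2)^3&4&\rm(C)\\
5&\SU(6)&\La^2+\La^3&F+3\bF&1&\SU(2)&4&\rm(B)\\
6&\SU(6)&\La^2+\La^3&\bL^2&1&\SU(2)&4&\rm(A)\\
7&\SU(6)&\La^3&\La^3+F+\bF,\ 2\La^3,\ 3\La^3&1,3,6&\SU(3)^2&8,4,3&\rm(C)\\
8&\SU(7)&\La^3&2F+4\bF&1&G_2&6&\rm(B)\\
9&\SU(7)&\La^3&\bL^2+F&1&G_2&6&\rm(A)\\
10&\Sp(6)&\La_0^2&\La_0^2+2F&1&\SU(2)^3&6&\rm(D)\\
11&\Sp(6)&\La_0^2&2\La_0^2,\ 3\La_0^2&2,4&\SU(2)^3&4,3&\rm(C)\\
12&\Sp(6)&\La_0^3&5F&1&\SU(3)&5&\rm(B)\\
13&\Sp(6)&\La_0^3&\La_0^2+F&1&\SU(3)&5&\rm(A)\\
14&\Sp(6)&\La_0^3&\La_0^3&1&\SU(3)&5&\rm(F)\\
15&\Sp(2N)&\La_0^2&\La_0^2\quad(N=4,5,7)&1,2,4&\SU(2)^N&6,4,3&\rm(D)\\
16&G_2&0&6\times\rep7&2&G_2&6&\rm(B)\\
17&F_4&2\times\rep{26}&2\times\rep{26},\ 3\times\rep{26}&3,6&\SU(3)&4,3&\rm(B)\\
18&E_6&3\times\rep{27}&2\times\rep{27},\ 3\times\rep{27}&3,6&\SU(3)&4,3&\rm(B)\\
19&E_7&2\times\rep{56}&2\times\rep{56},\ 3\times\rep{56}&6,12&\Spin(8)&4,3&\rm(B)
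\end{array}
\]
\caption{The sporadic candidates. In row 18 any $\rep{27}$ may be replaced by its dual.}\label{tab:2}
\end{table}

\begin{proof}
We solve $\sum\mu_i=2h+2\kappa$ with $\kappa\mid\mu_i$ and $\mu_i<2h$. For the exceptional groups this gives $(G_2,5\times\rep7)$ and rows 16--19.

For $\Spin(N)$, $N\ge7$, the cases $\kappa=1,2$ give Table \ref{tab:1}, (i) and (ii). If $\kappa\ge3$, only spinors occur, and $\kappa$ divides their index and $2N-4$. This leaves $(N,\kappa)=(10,4),(12,4),(14,4),(14,8)$, with $\mu=24,28,32,40$. Only the first and third values are multiples of the spinor index, which gives (iii).

For $\Sp(2)$ and $\Sp(4)$ every solution is in Table \ref{tab:1} or in (i). For $\Sp(2N)$, $N\ge3$, the case $\kappa=1$ gives Table \ref{tab:1}, rows 10 and 12--14, and row 15 with $N=4$. If $\kappa\ge2$, then $V=j\La_0^2$, $\kappa\mid4$ and $(j-1)(N-1)=\kappa+2$, with $N$ odd when $\kappa=4$. This gives row 11 and the rest of row 15.

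For $\SU(N)$, the cubic forms of $F,\La^2,S^2$ are $1,N-4,N+4$ times that of $F$. For $\La^3$ the factor is $0,2,5$ when $N=6,7,8$. Duals have the opposite sign. For $N=3,4$ all solutions are in Table \ref{tab:1}, (i) or (iv). Let $N\ge5$.

Suppose that $\kappa=1$. A summand $S^2$ would leave index $N$, which cannot cancel its cubic form. Two isomorphic summands $\La^2$, or a summand $\La^3$, are possible only for $N\le7$. Listing the cases gives Table \ref{tab:1} and the entries with $\kappa=1$ in rows 1--9. The solutions with $\kappa=1$ for $\SU$ and $\Sp$ agree with \cite[Tables 1 and 2]{CSS}.

Suppose that $\kappa\ge2$. If only $\La^3$ and its dual occur, we get the rest of row 7. Otherwise $\kappa$ divides $2N$ and one of $N\pm2$. So $\kappa\in\{2,4\}$, $N$ is even and $\mu\le2N+8$. If $S^2$ and $\bar S^2$ had different multiplicities, the cubic condition would give
\[
\mu\ge N+2+\frac{(N-2)(N+4)}{N-4}>2N+8 .
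\]
Hence $V=j(\La^2+\bL^2)+j'(S^2+\bar S^2)+j''\La^3$, with $j''=0$ unless $N=6$. The solutions are (iv) and row 4.
\end{proof}

\section{Exclusion of the candidates}\label{sec:6}
For each pair in Proposition \ref{prop:list} we exhibit a reduced datum without property (P). By Proposition \ref{prop:red}, this proves Theorem \ref{thm:main}. The groups $H$ come from Section \ref{sec:stab}. In the computations we delete the trivial summands of $V'|_H$, and $\la\cdot\ra$ and $J_m$ refer to the reduced datum.

When $H$ is a power of $\SU(2)$, we write $x_i=z_i+z_i^{-1}$ for the character of the $i$th doublet. For $\SU(2)$, formula \eqref{eq:Mac} assigns $(-1)^jp^{j(j+1)/2}$ to the representation of dimension $2j+1$, $j\in\bZ_{\ge0}$, and $0$ to those of even dimension. In particular
\begin{equation}\label{eq:su2}
\la x_i\ra=0,\qquad\la x_i^2\ra=1-p,\qquad\la z_i^2+z_i^{-2}\ra=-(1+p).
\end{equation}

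\subsection{The sporadic pairs}
The rows of Table \ref{tab:2} marked (A) or (B) follow from Lemma \ref{lem:AB} and \eqref{eq:b}. In rows 6, 9 and 13 the exterior square contains the adjoint representation of $H$. In the rows marked (B), the nontrivial summands of $V'|_H$ are defining representations of $\SU(2)$ or $\SU(3)$ and their duals, copies of $\rep7$, or $8$-dimensional representations of $\Spin(8)$. Four arguments remain.

\medskip\noindent(C) In rows 2, 4 and 11, two summands of $V'$ have the same character $\chi$ on $H$. It is $x_1x_2+x_1+x_2$ in row 2, and $x_1x_2+x_1x_3+x_2x_3$ in the other two rows. The coefficient of the product of their parameters in \eqref{eq:J} is $\la\chi^2\ra/(1-p)^2$, which tends to $1$ or $3$ by \eqref{eq:su2}. In row 7 we have $\La^3|_H=(\rep3,\bar{\rep3})+(\bar{\rep3},\rep3)$. By invariance under the center, the coefficient of the square of its parameter is $\la|\chi_{(\rep3,\bar{\rep3})}|^2\ra/(1-p)^2=1$. In all cases \eqref{eq:T1} fails with $|m|=2$.

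\medskip\noindent(D) In rows 3, 10 and 15, $H=\SU(2)^\ell$ with $\ell\ge3$, and one summand of $V'$ has character $\chi=\sum_{i<j}x_ix_j$. Regard its terms as the edges of the complete graph. By invariance under the center, three edges contribute to \eqref{eq:J} only if they form a triangle. A triangle contributes $\la x_1^2\ra^3/(1-p)^3=1$. So the coefficient of the cube of the parameter is $\binom\ell3$, and \eqref{eq:T1} fails if $n'>3$. In the remaining case $G=\Sp(14)$ we have $m_*=3$, and \eqref{eq:T2} reads $7-21+35\gamma=0$. This contradicts $|\gamma|=1$.

\medskip\noindent(E) In row 1 the characters are $x_1x_2+x_1+x_2$ and three copies of $x_1+x_2$. Thus $\ell=2$, $\sum_i\la\chi_i\bar\chi_i\ra/(1-p)^2\equiv1$ and $m_*=(3,1,1,1)$. To contradict \eqref{eq:T2} it suffices to show that $J_{m_*}\equiv0$. We have $J_{m_*}=\la\varphi\ra$, where
\[
\varphi=\frac{(x_1+x_2)^3}{(1-p)^3}\sum_{\sum d_\xi=3}\ \prod_\xi\frac{\xi^{d_\xi}}{(p;p)_{d_\xi}}=\sum_{i,j}\varphi_{i,j}z_1^iz_2^j
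\]
and $\xi$ runs over the eight monomials $z_1^{\pm1}z_2^{\pm1},z_1^{\pm1},z_2^{\pm1}$. The coefficients $\varphi_{i,j}=\varphi_{j,i}$ are $O(p^{-6})$ as $p\to\infty$, and vanish if $i>6$ or $i+j>9$. Only highest weights with $c(\lambda)\ge6$ matter, so
\[
J_{m_*}\equiv2\big(-p^6(\varphi_{6,0}-\varphi_{6,2})+p^7\varphi_{6,2}\big)+p^6\varphi_{4,4}.
\]
Directly from the definition,
\[
\varphi_{6,0}=\frac1{(1-p)^6}+\frac1{(1-p)^3(p;p)_3}\sim p^{-6},\qquad
\varphi_{6,2}=\frac1{(1-p)^4(p;p)_2}\sim p^{-7}.
\]
Every term of $\varphi_{4,4}$ has $d_{z_1z_2}\ge2$, so $\varphi_{4,4}=O(p^{-7})$. Hence $J_{m_*}\equiv2(-1+1)=0$.

\medskip\noindent(F) In row 14, $V'|_H=\rep6+\bar{\rep6}$. For $\SU(3)$ we have $c(i,j)=(i^2+ij+j^2+3i+3j)/9$, $S^2\rep6=V(4,0)+V(0,2)$ and $\La^2\rep6=V(2,1)$. Invariance under the center gives
\[
J_4=\frac{\big\la\,|\chi_{S^2\rep6}+p\,\chi_{\La^2\rep6}|^2\big\ra}{(p;p)_2^2}.
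\]
The representation $V(4,4)$ occurs once in $S^2\rep6\otimes S^2\bar{\rep6}$. It has $c=8$, and $\ep\ne0$ because $5\rho=-\rho+6\rho$. All other terms of the numerator have degree less than $8$, since $c(5,2)<7$ and $c(3,3)=5$. So $J_4\sim\pm p^2$, and \eqref{eq:T1} fails because $4<n'=5$.

\subsection{The spin groups}
In case (i) take $U=(N-3)v$. Then $H=\Spin(3)$ and $n'=2+2/\kappa\le4$. If $V'$ contains a vector, criterion (A) applies. Otherwise $V'|_H$ consists of doublets, and (B) applies.

In case (ii) put $N'=N-f\ge4$. The spinors have total index $2N'$, so $N'\le8$ or $N'\in\{10,12\}$. If $N'\le7$, take $U=fv$. Then $H=\Spin(N')$, $n'=N'$, and $V'|_H$ consists of spinors. Criterion (B) applies, because $4<6$, $5<8$, $6<20/3$ and $7<22/3$. This covers $N=7$, and also $N=8$, where $f\ge3$. The other pairs of (ii), and those of (iii), are treated as follows.
\[
\renewcommand{\arraystretch}{1.15}
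\begin{array}{c|l|l|c|l|c|c}
N&U&V'&\kappa&H&n'&\text{argument}\\ \hline
9,\ 10&(N-8)v+\Delta&3\Delta&2&G_2&6&\rm(B)\\
11,\ 12&(N-8)v+\Delta&\Delta&2&\SU(2)&4&\rm(B)\\
13&\Delta&5v&2&\SU(3)^2&5&\rm(B)\\
14&\Delta&6v&2&G_2^2&6&\rm(B)\\
10&2\Delta&3\Delta,\ 4\Delta&2,\ 4&G_2&6,\ 4&\rm(B)\\
12&2\Delta&\Delta&2&\SU(2)^3&4&\rm(G)\\
14&\Delta&\Delta&4&G_2^2&4&\rm(H)
\end{array}
\]
When $U=2\Delta$ we choose two isomorphic spinors, which is possible since $V$ has at least three. In the third and fourth lines, $v$ restricts to the sum of the representations $\rep3+\bar{\rep3}$, respectively $\rep7$, of the two factors.

\medskip\noindent(G) Under the stabilizer $\SU(6)$ of a spinor, the two half-spin representations become $\La^2+\bL^2+2\times\rep1$ and $\La^3+F+\bF$. So the character of $V'|_H$ is
\[
\chi=2(x_1x_2+x_1x_3+x_2x_3)\qquad\text{or}\qquad\chi=x_1x_2x_3+4(x_1+x_2+x_3).
\]
By \eqref{eq:su2}, we have respectively
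\[
J_2=\frac12\Big(\frac{\la\chi(z)^2\ra}{(1-p)^2}+\frac{\la\chi(z^2)\ra}{1-p^2}\Big)=\frac{9-3p}{1-p}\qquad\text{or}\qquad\frac{18-2p}{1-p}.
\]
Neither is $\equiv0$, so \eqref{eq:T1} fails.

\medskip\noindent(H) Here $X=V'|_H=(\rep7,\rep7)+(\rep7,\rep1)+(\rep1,\rep7)$. The Cauchy identity gives
\[
(p;p)_3\,J_3=\la\chi_{S^3X}\ra+(p+p^2)\la\chi_{S_{21}X}\ra+p^3\la\chi_{\La^3X}\ra ,
\]
where $S_{21}$ is the Schur functor. For $G_2$ we have
\[
S^2\rep7=\rep{27}+\rep1,\quad\La^2\rep7=\rep{14}+\rep7,\quad S^3\rep7=\rep{77}+\rep7,\quad
S_{21}\rep7=\rep{64}+\rep{27}+\rep{14}+\rep7,\quad\La^3\rep7=\rep{27}+\rep7+\rep1 .
\]
The brackets of $\rep1,\rep{14},\rep{77}$ are $1,-p,p^2$, by \eqref{eq:Dp} and $\La^2\rep{14}=\rep{14}+\rep{77}$. Those of $\rep7,\rep{27},\rep{64}$ vanish, as $c=\frac12,\frac76,\frac74$. The representation $(\rep{77},\rep{77})$ occurs only in $S^3X$. So terms of degree at least $6$ can only come from $(\rep{77},\rep{14})$ and $(\rep{14},\rep{77})$ in $\La^3X$. The former does not occur in $\La^3(\rep7,\rep7)$, because $\rep{14}\not\subset\La^3\rep7$. It occurs once in $\La^2(\rep7,\rep7)\otimes(\rep7,\rep1)$, and nowhere else. By symmetry $(p;p)_3J_3\sim-2p^6$. Thus $J_3\equiv2$, and \eqref{eq:T1} fails.

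\subsection{Two symmetric tensors}
We turn to case (iv). For $N=4$ take $U=S^2$. Then $H=\SO(4)$, $n'=3$ and $V'|_H=(\rep3,\rep3)$. Its bracket $p^2$ is not constant, so (P) fails.

Let $N\ge6$. We take $S=\emptyset$, so that $m_*=(d,d)$ with $d=N/2+1$. We have $S^2\otimes\bar S^2=\rep1+\g+V(2\theta)$, where $\theta$ is the highest root, and $c(2\theta)=2+2/N$ is not an integer. Hence $\la\chi_i\bar\chi_i\ra=1-p$. The following lemma then contradicts \eqref{eq:T2}.

\begin{lem}
For even $N\ge6$ and $d=N/2+1$ we have $J_{(d,d)}\equiv0$.
\end{lem}

\begin{proof}
We use symmetric functions \cite{M2}, with power sums $\pi_j$ and elementary functions $e_j$. Then $J_{(d,d)}=\la f_d\bar f_d\ra$, where
\[
f=\sum_{i\ge0}f_ia^i=\prod_{i\le j}\frac1{(az_iz_j;p)_\infty}=\exp\sum_{j\ge1}\frac{a^j(\pi_j^2+\pi_{2j})}{2j(1-p^j)} .
\]
Consider Macdonald's scalar product with parameters $(p,0)$, given by $[\pi_\lambda,\pi_\nu]=\delta_{\lambda\nu}z_\lambda\prod_i(1-p^{\lambda_i})$, where $z_\lambda$ is the order of the centralizer of a permutation of type $\lambda$. The Macdonald functions $P_\nu$ of a fixed degree are orthogonal for both forms, and by \cite[Chapter VI]{M2}
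\[
[P_\nu,P_\nu]=\prod_{i\ge1}(p;p)_{\nu_i-\nu_{i+1}}=\la P_\nu\bar P_\nu\ra\qquad\text{if }\nu_N=0 .
\]
The $P_\nu$ with $\nu_N>0$ span the kernel of the restriction to $N-1$ variables. This kernel is the ideal generated by the $e_j$ with $j\ge N$.

We claim that $f_d$ is orthogonal to this ideal. The adjoint of multiplication by $\sum_j(-y)^je_j$ is the substitution $\pi_j\mapsto\pi_j-(1-p^j)y^j$. It multiplies $f$ by
\[
(1-apy^2)\sum_{i\ge0}(-ay)^ie_i .
\]
The coefficient of $y^j$ here is divisible by $a^{j-1}$. So the adjoint of $e_j$ annihilates $f_d$ when $j>d+1$. Since $N>d+1$, the claim follows. Therefore $J_{(d,d)}=[f_d,f_d]$.

As $p\to\infty$, $p^df_d$ tends to the coefficient $g_d$ of $a^d$ in $\prod_{i\le j}(1-az_iz_j)$. Since $f_d$ has even degree $2d$, it follows that $[f_d,f_d]$ tends to the Hall scalar product of $g_d$ and $\omega g_d$, where $\omega$ is the standard involution. By Littlewood's identity \cite[I.5, Example 9]{M2}, $g_d$ is a signed sum of Schur functions whose partitions have Frobenius form $(b_1+1,b_2+1,\ldots\,|\,b_1,b_2,\ldots)$. The conjugate of a nonempty partition of this form is never of this form. So the limit is $0$.
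\end{proof}

All pairs of Proposition \ref{prop:list} are now excluded, and Theorem \ref{thm:main} is proved.

\section{Integrals built from roots}
\begin{proof}[Proof of Corollary \ref{cor:roots}]
For $S=\emptyset$, the proof of Proposition \ref{prop:red} does not use that the $\Omega_i$ come from representations. So Proposition \ref{prop:test} applies to an elliptic beta integral of the present kind.

Suppose that $\Omega_i$ is the set of long roots of $G$, all roots being long in the simply laced case. Then $\chi_i$ is $\chi_\g$ minus a constant and, if there are short roots, minus the character of the representation whose highest weight is the highest short root. By \eqref{eq:Dp} the coefficient of $p$ in $\la\chi_i\ra$ is $-1$. This contradicts Proposition \ref{prop:test}.

Hence each $\Omega_i$ is the set of nonzero weights of $v$ for $B_N$, of $F$ or $\La_0^2$ for $C_N$, of $\rep7$ for $G_2$, or of $\rep{26}$ for $F_4$. Restoring the zero weights multiplies the integral by powers of $\Gamma(a_i)$. These representations have index less than $2h$, so $k\ge2$ and Theorem \ref{thm:main} applies. The only such entries of Table \ref{tab:1} are $(2N+4)F$, $\La_0^2+6F$ and $5\times\rep7$.
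\end{proof}

Several questions remain. For irreducible $V$ the integral has no free parameter, and Theorem \ref{thm:div} leaves open the representations with $\kappa\mid\mu$. Proposition \ref{prop:test} uses that the arguments in \eqref{eq:prod} involve $p$ and $q$ only through $pq$. We do not know whether the classification is unchanged if one only asks for first order $q$-difference equations in the parameters. Finally, the obstructions of Section \ref{sec:2} are available for semisimple groups, and it would be of interest to extend the classification to several balancing conditions.

\begin{thebibliography}{99}
\bibitem{BB} S. Bajeot and S. Benvenuti, S-confinements from deconfinements, arXiv:2201.11049.
\bibitem{BG} C. Beem and A. Gadde, The superconformal index of $N=1$ class S fixed points, arXiv:1212.1467.
\bibitem{Ch} I. Cherednik, Double affine Hecke algebras and Macdonald's conjectures, Ann. of Math. 141 (1995), 191--216.
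\bibitem{CSS} C. Cs\'aki, M. Schmaltz and W. Skiba, Confinement in $N=1$ SUSY gauge theories and model building tools, Phys. Rev. D 55 (1997), 7840--7858.
\bibitem{vDS} J. F. van Diejen and V. P. Spiridonov, Elliptic Selberg integrals, Int. Math. Res. Not. (2001), 1083--1110.
\bibitem{DO} F. A. Dolan and H. Osborn, Applications of the superconformal index for protected operators and $q$-hypergeometric identities to $N=1$ dual theories, Nucl. Phys. B 818 (2009), 137--178.
\bibitem{GRR} D. Gaiotto, L. Rastelli and S. S. Razamat, Bootstrapping the superconformal index with surface defects, JHEP 01 (2013), 022.
\bibitem{GG} S. Garibaldi and R. M. Guralnick, Spinors and essential dimension, Compos. Math. 153 (2017); arXiv:1601.00590.
\bibitem{I1} M. Ito, Symmetry classification for Jackson integrals associated with irreducible reduced root systems, Compos. Math. 129 (2001), 325--340.
\bibitem{I2} M. Ito, Askey--Wilson type integrals associated with root systems, Ramanujan J. 12 (2006), 131--151.
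\bibitem{IN1} M. Ito and M. Noumi, A determinant formula associated with the elliptic hypergeometric integrals of type $BC_n$, J. Math. Phys. 60 (2019).
\bibitem{IN2} M. Ito and M. Noumi, Elliptic extension of Gustafson's $q$-integral of type $G_2$, arXiv:1902.04858.
\bibitem{Ko} B. Kostant, Powers of the Euler product and commutative subalgebras of a complex simple Lie algebra, Invent. Math. 158 (2004), 181--226.
\bibitem{Lu} D. Luna, Slices \'etales, M\'em. Soc. Math. France 33 (1973), 81--105.
\bibitem{M1} I. G. Macdonald, Affine root systems and Dedekind's $\eta$-function, Invent. Math. 15 (1972), 91--143.
\bibitem{M2} I. G. Macdonald, {\em Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford Univ. Press, 1995.
\bibitem{M3} I. G. Macdonald, {\em Affine Hecke Algebras and Orthogonal Polynomials}, Cambridge Univ. Press, 2003.
\bibitem{NO} Y. Nakayama and T. Okazaki, Interior zeros of supersymmetric indices, arXiv:2607.28143.
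\bibitem{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, Representations of complex semi-simple Lie groups and Lie algebras, Ann. of Math. 85 (1967), 383--429.
\bibitem{Po} V. L. Popov, Stability criteria for the action of a semisimple group on a factorial manifold, Math. USSR Izv. 4 (1970), 527--535.
\bibitem{PV} V. L. Popov and E. B. Vinberg, Invariant theory, in {\em Algebraic Geometry IV}, Encyclopaedia Math. Sci. 55, Springer, 1994.
\bibitem{Ra} E. M. Rains, Transformations of elliptic hypergeometric integrals, Ann. of Math. 171 (2010), 169--243.
\bibitem{SK} M. Sato and T. Kimura, A classification of irreducible prehomogeneous vector spaces and their relative invariants, Nagoya Math. J. 65 (1977), 1--155.
\bibitem{S1} V. P. Spiridonov, On the elliptic beta function, Russian Math. Surveys 56 (2001), 185--186.
\bibitem{S2} V. P. Spiridonov, Theta hypergeometric integrals, St. Petersburg Math. J. 15 (2004), 929--967.
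\bibitem{S3} V. P. Spiridonov, Classical elliptic hypergeometric functions and their applications, Rokko Lect. Math. 18 (2005), 253--287.
\bibitem{SV1} V. P. Spiridonov and G. S. Vartanov, Elliptic hypergeometry of supersymmetric dualities, Comm. Math. Phys. 304 (2011), 797--874.
\bibitem{SV2} V. P. Spiridonov and G. S. Vartanov, Elliptic hypergeometry of supersymmetric dualities II. Orthogonal groups, knots, and vortices, Comm. Math. Phys. 325 (2014), 421--486.
\bibitem{Va} G. S. Vartanov, On the ISS model of dynamical SUSY breaking, arXiv:1009.2153.
\end{thebibliography}
\end{document}
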